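\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large Radial Persistence of Structural Information of\\
Helical Charge Distributions in Non-Uniform Media}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cylindrical structure factors are constructed for helical charge
distributions in dielectrics with grooves of general shape, for the Poisson,
Debye--H\"uckel and nonlinear Poisson--Boltzmann equations. They determine the
charges uniquely, and they yield the decay law of the helical part of the
potential. For every irrational twist and almost every arrangement of charges
in a residue, the decay exponent is asymptotic to an explicit minimum over the
reciprocal lattice of the helix. The decay is slower than every exponential.
For badly approximable twists the exponent has order $(\rho\ln\rho)^{1/2}$
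without salt, and order $(\rho\ln^2\rho)^{1/3}$, relative to a line charge,
with salt. Its lower limit on these scales is found exactly and is largest at
the golden angle.
\end{abstract}

Hochberg, Edwards and Kephart showed that the potential of a discrete helix of
charges can be written in cylindrical coordinates through simple structure
factors \cite{HEK}, as had been done in helical coordinates in \cite{LCR}.
Their medium was uniform. In earlier work they had treated concentric
dielectric cylinders, and found that the helical imprint of B-DNA fades over
about 5~\AA\ near the molecule \cite{HKE}. In both settings the zero mode is
the potential of a line charge and the other modes carry the structure. The
calculations rest on separation of variables, which is lost when the dielectric
has grooves or the ions respond nonlinearly.

Kornyshev and Leikin later developed the mode expansion in linear screening
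theory and found that the interaction of two helices depends on whether the
twist is rational \cite{KL}. The work closest to ours is that of Landy and
Rudnick \cite{LR}, who observed that rational helices have extra modes which,
without screening, decay as a power of the distance. A nonlocal linear solvent
is treated in \cite{Hedley}. It is also known that a screened potential can
stay anisotropic at infinity \cite{CBT}, and that nonlinear screening can be
described far away by renormalized charges and multipoles, usually found by
fitting \cite{Ren}. For an irrational twist every nonzero mode decays
exponentially, but there is no slowest one. We know of no earlier determination
of the decay of their sum, even for the single helix of \cite{HEK}.

This paper determines that decay without separating variables near the
molecule. Let $h$ be the rise and $2\pi\alpha$ the twist per residue, so that
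$h=\Delta z$ and $2\pi\alpha=\Delta\phi$ in the notation of \cite{HEK}. The
allowed modes $e_\lambda=e^{i(m\phi+kz)}$ are labelled by the lattice of
helical diffraction theory \cite{CCV},
\begin{equation}
{\cal L}=\{\lambda=(m,k):\ m\in{\mathbb Z},\ kh+2\pi\alpha m\in2\pi{\mathbb Z}\},
\end{equation}
whose cell has area $2\pi/h$. Let $\kappa\ge0$ be the inverse Debye length, put
$\kappa_k=(\kappa^2+k^2)^{1/2}$, and define (with $0\ln0=0$)
\begin{equation}\label{Lam}
\Lambda(\rho)=\min_{\lambda\in{\cal L}\setminus\{0\}}E_\lambda(\rho),\qquad
E_\lambda(\rho)=\begin{cases}
|m|\ln\rho+|k|\rho,&\kappa=0,\\
|m|\ln|m|+(\kappa_k-\kappa)\rho,&\kappa>0.
\end{cases}
\end{equation}
We shall prove that for irrational $\alpha$ and almost every arrangement of
charges the helical imprint has size $\exp[-(1+o(1))\Lambda(\rho)]$, measured
against a line charge when $\kappa>0$. The precise statement is (\ref{main}),
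and its explicit consequences are (\ref{c0}) and (\ref{c1}). The dielectric
constants, the shape of the grooves and the strength of the charges all drop
out of this law.

\medskip\noindent
{\bf Structure Factors}

All quantities are invariant under the screw motion
$(\rho,\phi,z)\mapsto(\rho,\phi+2\pi\alpha,z+h)$. We work on the quotient $M$
of space by this motion and write $M_1$ for its part $\rho<1$. The potential
obeys
\begin{equation}\label{pde}
-\nabla\cdot(\epsilon\nabla\Phi)+V F(\Phi)
=4\pi\sum_{j=1}^Nq_j\,\delta({\bf x}-{\bf x}_j).
\end{equation}
Here $\epsilon({\bf x})$ and $V({\bf x})\ge0$ are bounded measurable functions,
and $\epsilon$ has a positive lower bound. The medium is uniform outside some
cylinder, and the unit of length is chosen so that $\epsilon=\epsilon_s$ and
$V=\epsilon_s\kappa^2$ for $\rho\ge1/2$. The {\em linear} theory has
$F(\Phi)=\Phi$ and $\kappa\ge0$. The {\em nonlinear} theory has
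$F(\Phi)=\sinh\Phi$ and $\kappa>0$, with $\Phi$ in thermal units.

The charges lie in a core $\Omega$, a connected open subset of $\{\rho<1/2\}$
on which $\epsilon=\epsilon_c$ is constant and $V=0$. We make one regularity
assumption. Some path in $M_1$ joins $\Omega$ to the region $\rho>1/2$, and
near each point of this path $\epsilon$ is either Lipschitz, or Lipschitz on
each side of a $C^2$ surface. A sharp molecular surface with a single smooth
patch between core and solvent therefore qualifies. We call
$X=(q_1,\dots,q_N,{\bf x}_1,\dots,{\bf x}_N)$ the {\em motif}. It ranges over
the connected set ${\mathbb R}^N\times\Omega^N$, and ``almost every'' refers to
Lebesgue measure there.

For a function $u$ on $M$, let $u_\lambda(\rho)$ be the average of
$ue_{-\lambda}$ over $\phi$ and $z$. We put $\ell=1+|m|+|k|$. The letters $c,C$
denote positive constants that may change from line to line and are
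independent of $\lambda$ and $\rho$.

In the solvent the linear radial equation is
\begin{equation}\label{rad}
g''+g'/\rho=p_\lambda^2\,g,\qquad p_\lambda(\rho)=(\kappa^2+k^2+m^2/\rho^2)^{1/2}.
\end{equation}
Its decaying solution with value 1 at $\rho=1$ is
$g_\lambda=K_m(\kappa_k\rho)/K_m(\kappa_k)$, to be read as $\rho^{-|m|}$ if
$\kappa_k=0$ and $m\ne0$. The logarithmic derivative
$y_\lambda=-g_\lambda'/g_\lambda$ satisfies
\begin{equation}\label{logder}
p_\lambda\le y_\lambda\le p_\lambda+\frac1{2\rho}.
\end{equation}
To see this, use $t=\ln\rho$, in which (\ref{rad}) reads
$g_{tt}=(\rho p_\lambda)^2g$. Since $0\le(\rho p_\lambda)_t\le\rho p_\lambda$,
the function $\exp(-\int\rho p_\lambda\,dt)$ is a decaying supersolution and
$\exp(-\int(\rho p_\lambda+\frac12)\,dt)$ is a decaying subsolution. Matching
them to $g_\lambda$ at any radius and comparing slopes gives (\ref{logder}).
When $\kappa=0$ and $\lambda=0$ there is no decaying solution. We then set
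$g_0=1-\ln\rho$ and $y_0(1)=1$, which only fixes the additive constant in
$\Phi$.

The singularities are removed by writing
\[
\Phi=v+\sum_j\frac{q_j\,\eta_j({\bf x})}{\epsilon_c|{\bf x}-{\bf x}_j|},
\]
where $\eta_j$ is a smooth cutoff, equal to 1 near ${\bf x}_j$ and supported in
a small ball in $\Omega$. Then
\begin{equation}\label{reg}
-\nabla\cdot(\epsilon\nabla v)+VF(v)=f,\qquad
f=\sum_jq_j\,(2\nabla\eta_j\cdot\nabla+\nabla^2\eta_j)\frac1{|{\bf x}-{\bf x}_j|}.
\end{equation}
The source $f$ is bounded and compactly supported. With the cutoffs held fixed,
it is holomorphic in $X$ on a complex neighborhood of the given motif. By
Green's identity, $\int fw=4\pi\sum_jq_jw({\bf x}_j)$ for every $w$ harmonic in
$\Omega$.

Consider first the linear theory. The condition at infinity is that
$v=\sum_\lambda v_\lambda(1)g_\lambda e_\lambda$ for $\rho>1$. Thus (\ref{reg})
says that ${\cal B}(v,\psi)=\int f\psi$ for all $\psi\in H^1(M_1)$, where
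\begin{equation}
{\cal B}(v,\psi)=\int_{M_1}(\epsilon\nabla v\cdot\nabla\psi+Vv\psi)
+2\pi h\epsilon_s\sum_\lambda y_\lambda(1)\,v_\lambda(1)\,\psi_{-\lambda}(1).
\end{equation}
This symmetric form is bounded, by the trace theorem and
$y_\lambda(1)\le C\ell$. It is coercive, by Poincar\'e's inequality and
$y_0(1)>0$. Hence $v$ exists, is unique and is holomorphic in $X$. There is
likewise a unique $w_\lambda$ with
\begin{equation}\label{w}
{\cal B}(w_\lambda,\psi)=\psi_\lambda(1)\quad\hbox{for all }\psi,
\qquad\hbox{and}\quad\|w_\lambda\|_{H^1(M_1)}\le C.
\end{equation}
It is the potential of a surface charge proportional to $e_{-\lambda}$ on the
cylinder $\rho=1$, and it is harmonic in $\Omega$. Taking $\psi=v$ gives the
reciprocity formula
\begin{equation}\label{lin}
\Phi=\sum_{\lambda\in\cal L}S_\lambda\,g_\lambda(\rho)\,e_\lambda\quad(\rho>1),
\qquad S_\lambda=v_\lambda(1)=4\pi\sum_jq_j\,w_\lambda({\bf x}_j).
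\end{equation}

The numbers $S_\lambda$ are the structure factors. They are bounded uniformly
in $\lambda$ on a complex neighborhood of each motif. For one charge $q$ at
$(a,0,0)$ in a uniform dielectric, and $k\neq0$, they give
$S_\lambda g_\lambda=(2q/\epsilon h)I_m(|k|a)K_m(|k|\rho)$. This agrees with
Eqs.~(10) and (12) of \cite{HEK}.

\medskip\noindent
{\bf Relation between the linear and nonlinear structure factors}

The nonlinear equation couples all modes at all radii. We show that it still
has structure factors, with bounds that are uniform in the mode.

We begin with existence and analyticity. Let $Y=L^2(M)\cap L^\infty(M)$ and
$L=-\nabla\cdot\epsilon\nabla+V$. Since $\kappa>0$, the operator $L$ is
coercive on $H^1(M)$. The local boundedness estimate for weak solutions
\cite[Theorem 8.17]{GT} then makes $L^{-1}$ bounded on $Y$. The same holds if a
bounded nonnegative function is added to $V$.

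Put $b=L^{-1}|f|\ge0$, and continue $\sinh s$ by its tangent lines beyond
$|s|=\sup b$. The modified equation (\ref{reg}) has a solution $v\in H^1(M)$,
the minimizer of a strictly convex energy. As $\sinh s\ge s$ for $s\ge0$, the
functions $b$ and $-b$ are a supersolution and a subsolution. So $|v|\le b$,
and $v$ solves the original equation. By monotonicity it is the only real
solution in $H^1\cap L^\infty$. The maximum principle gives $b\le Cg_0$ for
$\rho\ge1$. Hence $v$ is $O(e^{-\kappa\rho})$, and by interior regularity so
are its derivatives.

Now write the equation as $v+L^{-1}[V(\sinh v-v)]=L^{-1}f$. The left side is
holomorphic on the complex space $Y$. With $V_1=V(\cosh v-1)\ge0$, its
derivative at the real solution is $1+L^{-1}V_1$, which has the inverse
$1-(L+V_1)^{-1}V_1$. By the implicit function theorem, $v\in Y$ is holomorphic
in $X$ near every real motif, however large the charges. At
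$q_1=\dots=q_N=0$ its first derivatives in the charges are those of the linear
theory.

Fix a real motif. Choose first a large radius $R$, and then a small complex
neighborhood of the motif, so that throughout this neighborhood
\begin{equation}\label{small}
\sum_\lambda|v_\lambda(R)|\le\tfrac12,\qquad \sup_{\rho\ge R}|v|\le1.
\end{equation}
This is possible because the sum is bounded by a multiple of the $C^2$ norm of
$v(R,\phi,z)$ in $(\phi,z)$. That norm is $O(R^2e^{-\kappa R})$ at the real
motif and is continuous in $X$ by interior regularity. For complex $X$ we still
have $v\to0$ at infinity, since $v$ is square integrable and has bounded
gradient at large $\rho$.

The coupling of modes is controlled by a product inequality. For $\xi=(s,m,k)$
with $s>0$, let $p_\xi$ be the length of the vector $(s,m/\rho,k)$. Let $G_\xi$
be the decaying solution of $G''+G'/\rho=p_\xi^2G$ with $G_\xi(R)=1$, and put
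$y_\xi=-G_\xi'/G_\xi$. By (\ref{logder}) and the triangle inequality,
$\Pi=G_\xi G_{\xi'}$ satisfies
\[
\Pi''+\Pi'/\rho=(p_\xi^2+p_{\xi'}^2+2y_\xi y_{\xi'})\,\Pi
\ge(p_\xi+p_{\xi'})^2\,\Pi\ge p_{\xi+\xi'}^2\,\Pi .
\]
The maximum principle therefore gives
\begin{equation}\label{prod}
G_\xi G_{\xi'}\le G_{\xi+\xi'}\qquad(\rho\ge R).
\end{equation}
It also shows that $G_\xi$ decreases when $s$, $|m|$ or $|k|$ increases.

Write $G_\lambda$ and $H_\lambda$ for the cases $s=\kappa$ and $s=3\kappa$. On
continuous functions in $\rho\ge R$ introduce the norms
\[
\|U\|=\sum_\lambda\sup_{\rho\ge R}\frac{|U_\lambda|}{G_\lambda}
\ \le\ \|U\|_*=\sum_\lambda\sup_{\rho\ge R}\frac{|U_\lambda|}{H_\lambda}.
\]
By (\ref{prod}), the $*$-norm of a product of three or more functions is at
most the product of their plain norms. Hence ${\cal N}(U)=\sinh U-U$ satisfies,
for $\|U\|,\|\tilde U\|\le1$,
\begin{equation}\label{N}
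\|{\cal N}(U)\|_*\le\sinh1-1,\qquad
\|{\cal N}(U)-{\cal N}(\tilde U)\|_*\le(\cosh1-1)\|U-\tilde U\|.
\end{equation}
Both constants are less than 1.

A solution of $(\nabla^2-\kappa^2)Z=\kappa^2{\cal N}$ is given mode by mode by
\[
Z_\lambda(\rho)=\kappa^2\int_\rho^\infty
[I_m(\kappa_kr)K_m(\kappa_k\rho)-I_m(\kappa_k\rho)K_m(\kappa_kr)]\,
{\cal N}_\lambda(r)\,r\,dr .
\]
The kernel is nonnegative. For ${\cal N}_\lambda=H_\lambda$ the result is
$H_\lambda/8$, because both functions solve the same equation and are
$o(G_\lambda)$. Thus $\|Z\|_*\le\|{\cal N}\|_*/8$. Let $Z[U]$ be the function
obtained from ${\cal N}(U)$, and consider the equation
\begin{equation}\label{fix}
U=\sum_\lambda A_\lambda G_\lambda e_\lambda+Z[U],\qquad
A_\lambda=v_\lambda(R)-Z[U]_\lambda(R).
\end{equation}
By (\ref{small}) and (\ref{N}), the right side maps the ball $\|U\|\le1$ into
itself with Lipschitz constant at most $1/4$.

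The fixed point solves the nonlinear equation in $\rho>R$, equals $v$ on
$\rho=R$, and obeys $|U|\le G_0\le1$. Moreover
\[
|(\nabla^2-\kappa^2)(U-v)|\le\kappa^2(\cosh1-1)|U-v|.
\]
The maximum principle, applied to the real part of $e^{i\theta}(U-v)$ for each
$\theta$, gives $\sup|U-v|\le(\cosh1-1)\sup|U-v|$. Therefore $U=v$.

Put $S_\lambda=A_\lambda/g_\lambda(R)$. This is the limit of
$v_\lambda(\rho)/g_\lambda(\rho)$ as $\rho\to\infty$, uniformly in $X$, so it
is holomorphic and independent of $R$. We have $|A_\lambda|\le1$, and
(\ref{logder}) gives $g_\lambda(R)\ge e^{-C\ell}$ and
$|Z[U]|\le H_0=O(e^{-3\kappa\rho})$. Together with (\ref{lin}), this proves the
following.

{\em In both theories, for every motif and all large $\rho$,
\begin{equation}\label{exp}
\Phi=\sum_{\lambda\in\cal L}S_\lambda(X)\,g_\lambda(\rho)\,e_\lambda+{\cal R},
\end{equation}
where ${\cal R}=0$ in the linear theory and ${\cal R}=O(e^{-3\kappa\rho})$ in
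the nonlinear one. Each motif has a complex neighborhood, independent of
$\lambda$, on which the $S_\lambda$ are holomorphic and
\begin{equation}\label{up}
|S_\lambda|\le e^{C\ell}.
\end{equation}
At $q_1=\dots=q_N=0$ one has $S_\lambda=0$ and
$\partial S_\lambda/\partial q_j=4\pi w_\lambda({\bf x}_j)$.}

\medskip\noindent
{\bf Size of the structure factors}

We must now show that the medium does not conceal the modes that reach
farthest. We use the propagation of smallness theorem of C\^arstea and Wang
\cite[Theorem 1.1]{CW}, which extends \cite[Theorem 5.1]{ARRV} to interfaces.
Let $O$ be a bounded Lipschitz domain on which $\epsilon$ is Lipschitz, or
which a $C^2$ surface divides into two parts with $\epsilon$ Lipschitz on each.
Let $O'$ be a connected open set with closure in $O$, let $B\subset O'$ be a
ball, and let $\tilde V$ be bounded. Then there are $C$ and $\tau\in(0,1)$ such
that every $H^1$ solution of $\nabla\cdot(\epsilon\nabla w)=\tilde Vw$ in $O$
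satisfies
\begin{equation}\label{three}
\|w\|_{L^2(O')}\le C\,\|w\|_{L^2(B)}^{\tau}\,\|w\|_{L^2(O)}^{1-\tau}.
\end{equation}

A first consequence is that {\em in a given medium the structure factors
determine the charge distribution.} Suppose two motifs have the same
$S_\lambda$ for all $\lambda\in\cal L$. Their potentials agree at large $\rho$.
This is immediate in the linear theory. In the nonlinear theory, (\ref{fix})
with a common $R$ gives $\|U-\tilde U\|\le\|U-\tilde U\|/8$. Away from the
charges, the difference of the potentials solves a linear equation with bounded
$\tilde V$. By (\ref{three}) it vanishes for $\rho>1/2$, then along the path,
which we may divert around the charges, and then in $\Omega$ minus the charges.
The singularities therefore coincide.

For a quantitative bound, let $W(\rho)$ be the coefficient of $e_{-\lambda}$ in
$w_\lambda$. Testing (\ref{w}) with functions $\chi(\rho)e_\lambda$ shows that
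$W$ solves (\ref{rad}) on $[1/2,1]$ and that
\begin{equation}\label{bc}
W'(1)+y_\lambda(1)W(1)=\frac1{2\pi h\epsilon_s}.
\end{equation}
The vector $(W,W'/\ell)$ thus has length at least $c/\ell$ at $\rho=1$. It obeys
a first-order system with coefficients bounded by $C\ell$, so by Gronwall's
inequality its length is at least $e^{-C\ell}$ on $[1/2,1]$. On $[0.6,0.9]$,
equation (\ref{rad}) and interpolation give
$\|W'\|_{L^2}\le C\ell^2\|W\|_{L^2}$. Hence the $L^2$ norm of $w_\lambda$ on
the shell $0.6<\rho<0.9$ is at least $e^{-C\ell}$.

Take any ball $B\subset\Omega$. Apply (\ref{three}) to the real and imaginary
parts of $w_\lambda$ along a finite chain of small overlapping domains that
starts in $B$, follows the path and covers the shell. With the bound in
(\ref{w}), the norm on the shell is at most a constant times a fixed positive
power of the norm on $B$. Therefore
\begin{equation}\label{ball}
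\sup_B|w_\lambda|\ge e^{-C_B\ell}\qquad\hbox{for all }\lambda\in{\cal L}.
\end{equation}

From here on $\alpha$ is irrational. Let $j_n/m_n$, $n\ge1$, be the convergents
of its continued fraction, and put
\[
\lambda_n=(m_n,k_n)\in{\cal L},\qquad k_n=\frac{2\pi}h(j_n-m_n\alpha).
\]
Then $k_n\to0$ and $m_n\ge2^{(n-1)/2}$ \cite{Kh}. These are the only modes for
which we need a lower bound at a given motif.

Call a motif {\em regular} if each of its real neighborhoods $\cal U$ has a
constant $C$ with $\sup_{\cal U}|S_{\lambda_n}|\ge e^{-Cm_n}$ for all $n$. The
regular motifs form a closed set. A motif whose charges are all zero is
regular. Indeed, by (\ref{ball}) we can move ${\bf x}_1$ within any prescribed
small ball to a point where $|w_{\lambda_n}|\ge e^{-Cm_n}$. Keeping the other
charges zero, (\ref{up}) and Cauchy's estimate give
\[
S_{\lambda_n}=4\pi q_1w_{\lambda_n}({\bf x}_1)+O(q_1^2e^{Cm_n}),
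\]
and it suffices to take $q_1=e^{-C'm_n}$ with $C'$ large.

To reach other motifs we use Cartan's estimate \cite[Lecture 11]{Levin}. If $u$
is holomorphic in $|\zeta|\le2er$, with $|u(0)|=1$, and $\eta>0$ is small, then
\[
\ln|u(\zeta)|\ge-\ln(15e^3/\eta)\,\ln\max|u|
\]
in $|\zeta|\le r$, outside discs whose radii sum to at most $\eta r$.

Let $X_0$ be regular, and choose $r$ so that (\ref{up}) holds on the complex
ball of radius $6r$ about it. Pick real motifs $X_n$ within $r/2$ of $X_0$ with
$|S_{\lambda_n}(X_n)|\ge e^{-Cm_n}$. Apply Cartan's estimate to
$S_{\lambda_n}(X_n+\zeta\omega)/S_{\lambda_n}(X_n)$ for each real unit vector
$\omega$, and integrate in polar coordinates about $X_n$. We obtain
\begin{equation}\label{cartan}
|S_{\lambda_n}(X)|\ge\exp[-Cm_n\ln(e/\eta)]
\end{equation}
on the real ball $|X-X_0|<r/2$, outside a set of measure at most $C\eta$. The
constants are independent of $n$ and $\eta$.

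Taking $\eta$ fixed and as small as we please shows that every motif in this
ball is regular. The regular set is thus open, closed and nonempty, so every
motif is regular. Now take $\eta=n^{-2}$ in (\ref{cartan}). The exceptional
measures are summable, so the Borel--Cantelli lemma and a countable covering
give the bound we need.

{\em In both theories, almost every motif satisfies
\begin{equation}\label{low}
|S_{\lambda_n}|\ge\exp(-Cm_n\ln n)\qquad\hbox{for all large }n.
\end{equation}}

Double helices with a dyad axis form a null set of motifs, but the argument
covers them as well. Let the medium and $\Omega$ be invariant under
$\sigma:(\rho,\phi,z)\mapsto(\rho,-\phi,-z)$, and give each charge $q_j$ an
equal partner at $\sigma{\bf x}_j$. Since $w_\lambda\circ\sigma=w_{-\lambda}$,
the role of $w_\lambda$ passes to $w_\lambda+w_{-\lambda}$. For $\lambda\ne0$
the coefficient of $e_{-\lambda}$ in this sum still satisfies (\ref{bc}), as the
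second term contributes zero to the right side. So (\ref{ball}) and (\ref{low})
hold again, the latter for almost every dyadic motif.

\medskip\noindent
{\bf Potential far from the central axis}

We measure the helical imprint and its decay exponent by
\begin{equation}
{\cal I}(\rho)=\max_{\phi,z}|\Phi(\rho,\phi,z)-\Phi_0(\rho)|,\qquad
D(\rho)=\begin{cases}-\ln{\cal I},&\kappa=0,\\
-\ln({\cal I}/g_0),&\kappa>0,\end{cases}
\end{equation}
where $\Phi_0$ is the zero mode. Division by $g_0$ removes the screening that a
featureless line charge would also suffer. Note that
${\cal I}\ge|\Phi_\lambda|$ for each $\lambda\ne0$.

We first locate the minimum in (\ref{Lam}). Since $k_n\to0$, we have
$\Lambda=o(\rho)$. A minimizing mode therefore has $k\to0$, and so
$|m|\to\infty$, because no nonzero lattice point has $k=0$. Now $E_\lambda$
increases strictly with $|k|$ and with $|m|\ge1$. Hence for a minimizer
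$m\alpha$ is closer to an integer than $m'\alpha$ is for any $0<m'<|m|$. Such
best approximations are convergents \cite{Kh}. For large $\rho$ the minimizer
is thus $\pm\lambda_n$, with $n=n(\rho)\to\infty$.

It follows that $\Lambda\to\infty$, and that $\ln\rho=o(\Lambda)$ when
$\kappa=0$. In both cases $m_n\le\Lambda\le\rho$, and so
$m_n\ln m_n\le\Lambda$. Since $m_n$ grows at least geometrically,
$\ln n=o(\ln m_n)$. Thus
\begin{equation}\label{neg}
m_n\ln n=o(\Lambda).
\end{equation}

Let $\kappa=0$ and fix a small $\delta>0$. The integral
$\int_1^\rho p_\lambda\,dr$ is at most $E_\lambda$. Splitting it at
$r=\delta\rho$ shows that it is at least $|m|\ln(\delta\rho)+(1-\delta)|k|\rho$.
By (\ref{logder}), for large $\rho$ and all $\lambda\ne0$,
\begin{equation}\label{g0}
\rho^{-1/2}e^{-E_\lambda}\le g_\lambda\le e^{-(1-\delta)E_\lambda}.
\end{equation}
With (\ref{exp}) and (\ref{up}) this gives
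\[
{\cal I}\le e^{-(1-2\delta)\Lambda}\sum_{\lambda\ne0}e^{C\ell-\delta E_\lambda},
\]
and the sum stays bounded as $\rho\to\infty$. Conversely, if (\ref{low}) holds,
then (\ref{neg}) and (\ref{g0}) give
${\cal I}\ge|S_{\lambda_n}|g_{\lambda_n}\ge e^{-(1+o(1))\Lambda}$.

Now let $\kappa>0$. If $|k|>1$ or $|m|>\rho$, then $k^2+m^2/r^2\ge1$ for
$1\le r\le\rho$, and so $p_\lambda(r)-\kappa\ge c(1+|k|+|m|/r)$. By
(\ref{logder}),
\[
g_\lambda/g_0\le\rho^{1/2}\exp\{-c\,[(1+|k|)(\rho-1)+|m|\ln\rho]\}.
\]
These modes and the remainder $\cal R$ together contribute $O(e^{-c\rho})$ to
${\cal I}/g_0$. This is negligible because $\Lambda=o(\rho)$.

For the other modes we use the integral
$K_m(x)=\int_0^\infty e^{-x\cosh t}\cosh mt\,dt$, which gives, for $x\ge1$,
\[
c\,x^{-1/2}e^{-x}\le K_0(x)\le K_m(x)\le(\pi/2x)^{1/2}e^{-x+m^2/2x}.
\]
We also use $K_m(x)\sim\frac12\Gamma(m)(2/x)^m$ as $m\to\infty$, uniformly on
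compact subsets of $x>0$. By Stirling's formula,
$\ln K_m(\kappa_k)=|m|\ln|m|+O(\ell)$ for $|k|\le1$. Since $m^2/\rho\le|m|$ in
the range considered, we arrive at
\begin{equation}\label{g1}
\ln(g_\lambda/g_0)=-E_\lambda+O(\ell)\qquad(|k|\le1,\ |m|\le\rho).
\end{equation}
Each $m$ occurs with a bounded number of $k$ in $[-1,1]$. These modes therefore
contribute to ${\cal I}/g_0$ at most
\[
Ce^{-(1-\delta)\Lambda}\sum_me^{C|m|-\delta|m|\ln|m|},
\]
and the series converges. If (\ref{low}) holds, then (\ref{neg}) and (\ref{g1})
give ${\cal I}/g_0\ge e^{-(1+o(1))\Lambda}$. Letting $\delta\to0$ completes the
proof of our main result.

{\em Let $\alpha$ be irrational, and let the medium satisfy the assumptions
stated with (\ref{pde}). In both the linear and the nonlinear theory, every
motif has $D\ge(1-o(1))\Lambda$, and almost every motif has
\begin{equation}\label{main}
\lim_{\rho\to\infty}\frac{D(\rho)}{\Lambda(\rho)}=1 .
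\end{equation}
In a medium with a dyad axis, (\ref{main}) also holds for almost every dyadic
motif.}

Some exceptions must be allowed. A charge on the axis of a uniform dielectric
excites only the modes $m=0$, and its imprint decays exponentially. For
concentric media, however, we can treat individual motifs.

Suppose that the theory is linear and that $\epsilon$ and $V$ depend only on
$\rho$. Then $w_\lambda=W(\rho)e_{-\lambda}$, with $W\ge0$ by the maximum
principle. The flux $J=\rho\epsilon W'$ obeys
\[
J'=\rho\,[\epsilon(k^2+m^2/\rho^2)+V]\,W\ge0,
\]
and finite energy forces $J(0)=0$. So $J$ and $W$ are nonnegative and
nondecreasing. For fixed $0<r<a\le1$, integrating once and twice gives
\[
W(a)\ge W(r)+cJ(r),\qquad W(a)\ge c\,m^2W(r).
\]
The first inequality, with (\ref{bc}) and Gronwall's inequality for
$(W,J/\ell)$ on $[a/2,1]$, yields $W(a)\ge e^{-C\ell}$. If $a>0$ is the largest
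radius among the charges, the second yields, for $m\ne0$,
\[
S_\lambda=4\pi W(a)\Big[\sum_{\rho_j=a}q_j\,e_{-\lambda}({\bf x}_j)+O(m^{-2})\Big].
\]

Let there be $N'$ charges at radius $a$, with total $Q\ne0$. We use a power-sum
argument of Tur\'an's type \cite{Turan}. Put $\zeta_j=e_{-\lambda_n}({\bf x}_j)$
for these charges. Expanding the identity
$\sum_jq_j\prod_i(1-\zeta_j/\zeta_i)=0$ shows that
$|\sum_jq_j\zeta_j^{\,d}|\ge2^{-N'}|Q|$ for some $1\le d\le N'$. Hence
$|S_{d\lambda_n}|\ge e^{-Cm_n}$ for large $n$. When $\lambda_n$ is the
minimizer, $E_{d\lambda_n}$ equals $d\Lambda$ for $\kappa=0$ and is at most
$(d^2+o(1))\Lambda$ for $\kappa>0$. By (\ref{g0}) and (\ref{g1}), {\em every
such motif in a concentric linear medium satisfies}
\begin{equation}\label{conc}
1\le\liminf\frac D\Lambda\le\limsup\frac D\Lambda\le
\begin{cases}N',&\kappa=0,\\ N'^2,&\kappa>0.\end{cases}
\end{equation}
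In particular (\ref{main}) holds without exception for a single helix of
nonzero radius and charge, which is the case of \cite{HEK}.

\medskip\noindent
{\bf Dependence on the twist angle}

It remains to evaluate $\Lambda$. Define
\[
\nu=\liminf_{m\to\infty}\ m\,{\rm dist}(m\alpha,{\mathbb Z}),
\]
so that the lower limit of $|mk|$ over $\cal L$, as $|m|\to\infty$, is
$2\pi\nu/h$. The twist is called badly approximable if $\nu>0$. By Hurwitz's
theorem $\nu\le1/\sqrt5$, and equality holds at the golden angle,
$\alpha=(3-\sqrt5)/2$. By Minkowski's theorem, a compact convex region
symmetric about the origin and of area $8\pi/h$ contains a nonzero point of
$\cal L$. Both theorems are in \cite{HW}.

Let $\kappa=0$. The region $E_\lambda\le T$ has area $2T^2/(\rho\ln\rho)$, so
$\Lambda^2\le4\pi\rho\ln\rho/h$. In the other direction,
$E_\lambda\ge2(|mk|\rho\ln\rho)^{1/2}$, with equality at the radius where
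$|m|\ln\rho=|k|\rho$. We apply the inequality to the minimizers, and the
equality along a sequence with $m\to\infty$ and $|mk|\to2\pi\nu/h$. Thus
{\em whenever (\ref{main}) holds and $\kappa=0$,}
\begin{equation}\label{c0}
\liminf_{\rho\to\infty}\frac{D^2}{\rho\ln\rho}=\frac{8\pi\nu}h,\qquad
\limsup_{\rho\to\infty}\frac{D^2}{\rho\ln\rho}\le\frac{4\pi}h .
\end{equation}

The second bound is an equality for almost every $\alpha$. By ergodicity of the
Gauss map, the partial quotients of almost every $\alpha$ contain blocks
$(a_{n-1},a_n,a_{n+1},a_{n+2})=(A,1,1,A')$ with $A$ and $A'$ both arbitrarily
large. Along these blocks $m_{n-1}/m_n\to1$ and $k_{n-1}/k_n\to-1$. Choose the
large radius $\rho$ at which $m_n\ln\rho=|k_n|\rho$, and call this common value
$s$. In the coordinates $(m\ln\rho,k\rho)/s$, the basis
$\lambda_{n-1},\lambda_n$ of $\cal L$ tends to the pair $(1,\pm1)$. Hence
$\Lambda\sim2s$. Comparing cell areas gives $2s^2\sim2\pi\rho\ln\rho/h$, which
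proves the equality.

Let $\kappa>0$, and put $x=\frac13|m|\ln\rho$ and $y=k^2\rho/2\kappa$. Then
$E_\lambda\le x+y$ whenever $|m|\le\rho^{1/3}$. The convex region $x+y\le T$ has
area $8T^{3/2}(2\kappa/\rho)^{1/2}/\ln\rho$, which equals $8\pi/h$ for
\[
T^3=\frac{\pi^2\rho\ln^2\rho}{2\kappa h^2}.
\]
For large $\rho$ this region lies in $|m|\le\rho^{1/3}$, so $\Lambda\le T$. Next,
the inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
(x+y)^3\ge\frac{27}4x^2y=\frac{3(mk)^2}{8\kappa}\,\rho\ln^2\rho ,
\end{equation}
with equality when $\rho/\ln\rho=\kappa|m|/3k^2$. Along a sequence with
$m\to\infty$ and $|mk|\to2\pi\nu/h$, the large root $\rho$ of this equation
eventually exceeds $m^3$. So $\Lambda\le x+y$ at these radii, which bounds the
lower limit from above.

For the matching bound we may assume $\nu>0$. A minimizer then has
$|k|\ge c/|m|$ and $k^2\rho\le CT$, which force
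$\ln|m|\ge(\frac13-o(1))\ln\rho$. Since also $k\to0$, we get
$\Lambda\ge(1-o(1))(x+y)$, and (\ref{amgm}) applies. Thus {\em whenever
(\ref{main}) holds and $\kappa>0$,}
\begin{equation}\label{c1}
\liminf_{\rho\to\infty}\frac{D^3}{\rho\ln^2\rho}=\frac{3\pi^2\nu^2}{2\kappa h^2},
\qquad
\limsup_{\rho\to\infty}\frac{D^3}{\rho\ln^2\rho}\le\frac{\pi^2}{2\kappa h^2}.
\end{equation}

The golden angle maximizes both lower limits. For this twist $D$ eventually
lies between $3.35$ and $3.55$ times $(\rho\ln\rho/h)^{1/2}$ without salt, and
between $1.43$ and $1.71$ times $(\rho\ln^2\rho/\kappa h^2)^{1/3}$ with salt.

We close with a comparison and a limitation. A rational twist $j/m$ puts the
point $(m,0)$ in $\cal L$. Without salt this mode decays as $\rho^{-m}$, in
agreement with \cite{LR}, and with salt its ratio to $g_0$ tends to a positive
constant. An irrational helix imitates its rational approximants one after
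another as $\rho$ grows. The idea that such a succession of dominant harmonics
produces a stretched exponential is familiar from the splitting of separatrices
under quasiperiodic forcing \cite{DGJS}. Diophantine properties of the screw
angle also govern the geometry of $M$ at infinity \cite{Min} and string
amplitudes on it \cite{KMM}. What the electrostatic problem requires in
addition is the uniform expansion (\ref{exp}) and the lower bound (\ref{low}),
in media where the structure factors cannot be computed.

Our results concern the limit $\rho\to\infty$ for an ideal infinite helix. They
do not conflict with the effective length of about 5~\AA\ found near the
surface of B-DNA \cite{HKE}, where the lowest modes dominate, and we have not
treated finite length or disorder in the twist. They do show that such a length
describes only the near field. By (\ref{c0}) and (\ref{c1}), $D(\rho)/\rho\to0$
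for almost every motif, in every medium considered here and with either linear
or nonlinear screening.

\end{document}
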